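\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{Planar Orthogonal Polynomials With Point Charges:\\
The Range of Multiple Orthogonality and the Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the planar orthogonal polynomials for an elliptic Gaussian weight with finitely many point charges, of any integrable strengths and in any position, are multiple orthogonal polynomials of Type II. We find the least possible number of weights and show, under a growth condition, that it is unbounded for infinitely many charges. We also determine exactly when multiple orthogonality of Type I holds. Finally, every limiting zero distribution has an algebraic Cauchy transform and lies on analytic arcs, however the charges vary with the degree.
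\end{abstract}

\section{Main Results}

Let $0\le\tau<1$, let $a_1,\dots,a_l$ be distinct points of $\CC$, and let $c_1,\dots,c_l$ be nonzero real numbers greater than $-1$. Put
\begin{equation}\label{eqw}
W(z)=\ee^{\tau z^2/2}\prod_{j=1}^l(z-a_j)^{c_j},\qquad
w=|W|^2\ee^{-|z|^2},\qquad
\ip fg=\int_\CC f\,\overline g\,w\,\dd A,
\end{equation}
where $\dd A$ is area measure. We write $\PP$ for the polynomials, $\PP_n$ for those of degree less than $n$, and $p_n$ for the monic polynomial of degree $n$ orthogonal to $\PP_n$. The rational function
$$R(z)=\frac{W'(z)}{W(z)}=\tau z+\sum_{j=1}^l\frac{c_j}{z-a_j}
\quad\text{has degree}\quad
d=\begin{cases}l,&\tau=0,\\ l+1,&\tau>0,\end{cases}$$
and we assume $d\ge1$. Up to a rigid motion and a constant factor, \eqref{eqw} gives all weights $\ee^{-|z|^2+2U}$ with finite moments for which $U$ is harmonic off a finite set. (Write $U=\sum c_j\log|z-a_j|+\re V$. Integrability and the sub-mean value inequality force $V$ to be entire, and then of degree at most two.)

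These polynomials govern the Coulomb gas of the elliptic Ginibre ensemble with inserted charges. For $\tau=0$ and $l=1$, the planar orthogonality was reduced to a contour in \cite{BBLM}. For $\tau=0$ and any $l$, Lee and Yang \cite{LY} proved multiple orthogonality of Type II, assuming that the $c_j$ are positive and the $a_j$ are nonzero with distinct arguments. In \cite{LY2} they allowed $c_j>-1$ and found the asymptotics for fixed $c_j$ and generic points inside the droplet. Berezin, Kuijlaars and Parra \cite{BKP} proved Type I orthogonality for $\tau=0$ and integer $c_j$. They conjectured that the zeros accumulate on curves for all real analytic potentials, including those with charges proportional to the degree. That regime has been analyzed for one charge \cite{BBLM} and for two symmetric charges \cite{KKL}; the general theory of \cite{HW} does not locate the zeros inside the droplet. Bertola \cite{Be} noted that weights with rational $W'/W$ obey the recurrences of the two-matrix model, but left their Riemann--Hilbert problem aside. For $\tau>0$ and $l=1$, the recent paper \cite{BYY} works with the method of \cite{HW} instead.

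We treat the whole family \eqref{eqw}. We need a contour $\Sigma$ and, for each $z\notin\Sigma$, a path $\gamma_z$ that ends at $\bar z$. We use the notation $f^*(s)=\overline{f(\bar s)}$.

\begin{definition}
If $\tau=0$, fix $\rho>0$ smaller than every nonzero $|a_j|$. Let $\Sigma$ be the counterclockwise circle $|z|=\rho$ together with the radial segments joining it to the nonzero $a_j$. The path $\gamma_z$ is the segment from $0$ to $\bar z$ if $|z|<\rho$, and the radial ray from $\infty$ to $\bar z$ if $|z|>\rho$.

If $\tau>0$, let $\Sigma$ be the real line, oriented to the right, together with the segments $[\re a_j,a_j]$. The path $\gamma_z$ is the vertical ray from $\infty$ to $\bar z$ that does not meet $\RR$.

The segments may overlap, and their union is oriented arbitrarily. The points $a_j$ and the junctions of $\Sigma$ are called nodes. For $g\in\PP$ set
$$\Phi_g(z)=W(z)\int_{\gamma_z}g^*(s)W^*(s)\ee^{-zs}\,\dd s,\qquad
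\chi_g=\Phi_{g,+}-\Phi_{g,-}\quad\text{on }\Sigma .$$
Here $W^*$ is continued along $\gamma_z$ from the value $W^*(\bar z)=\overline{W(z)}$, and $+$ is the left side.
\end{definition}

The function $\Phi_g$ does not depend on the branch of $W$. On the circle, and on the real line, we have respectively
\begin{equation}\label{eqchi}
\chi_g(z)=W(z)\int_0^{\bar z\times\infty}g^*W^*\ee^{-zs}\,\dd s,\qquad
\chi_g(x)=W(x)\int_{x-\ii\infty}^{x+\ii\infty}g^*W^*\ee^{-xs}\,\dd s .
\end{equation}
On a segment, $\chi_g$ is $W$ times a linear combination of the same integrals taken from points $\bar a_j$ to infinity. Thus $\chi_g$ is analytic along $\Sigma$ between the nodes.

\begin{theorem}\label{thm1}
Let $n\ge d$, and let $n_1,\dots,n_d$ be integers with sum $n$, any two of which differ by at most one. Put
$$g_j(z)=\prod_{i=1}^l(z-a_i)^{n_i-\delta_{ij}},\qquad \chi_j=\chi_{g_j},\qquad 1\le j\le d.$$
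A polynomial $P$, of any degree, is orthogonal to $\PP_n$ if and only if
$$\int_\Sigma P(z)\,z^k\chi_j(z)\,\dd z=0,\qquad 0\le k<n_j,\quad 1\le j\le d.$$
In particular, $p_n$ is the unique monic multiple orthogonal polynomial of Type II for the weights $\chi_1,\dots,\chi_d$ and the index $(n_1,\dots,n_d)$.
\end{theorem}

Under the hypotheses of \cite{LY}, the $\chi_j$ define the same functionals as the weights there. As usual \cite{VGK}, multiple orthogonality leads to a Riemann--Hilbert problem.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1} there is exactly one $(d+1)\times(d+1)$ matrix function $Y$, holomorphic off $\Sigma$ and the nodes, such that
\begin{enumerate}
\item away from the nodes $Y$ has continuous boundary values on $\Sigma$, and
$$Y_+=Y_-\begin{bmatrix}1&\chi_1\ \cdots\ \chi_d\\ {\bf 0}&I_d\end{bmatrix};$$
\item $Y(z)=o(|z-a|^{-1})$ as $z$ tends to a node $a$;
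\item $Y(z)=(I+O(1/z))\operatorname{diag}(z^n,z^{-n_1},\dots,z^{-n_d})$ as $z\to\infty$.
\end{enumerate}
Its upper left entry is $p_n$.
\end{theorem}

To show that Theorem \ref{thm1} is sharp, we allow arbitrary linear functionals on $\PP$ as weights, and we let them depend on $n$.

\begin{definition}\label{def2}
Let $r_n$ be the least $r$ for which there are functionals $v_1,\dots,v_r$ and integers $m_j$ such that, for every $P\in\PP$,
$$P\perp\PP_n\iff v_j(z^kP)=0\quad(0\le k<m_j,\ 1\le j\le r).$$
The orthogonality of degree $n$ is of Type I if there are functionals $v_0,\dots,v_r$ and integers $N,m_j$ such that, for every $P\in\PP$, we have $P\perp\PP_n$ exactly when
$$v_0(z^kP)+\sum_{j=1}^rv_j(z^kQ_j)=0\quad(0\le k<N)\qquad\text{for some }Q_j\in\PP_{m_j}.$$
\end{definition}

A requirement on $p_n$ alone would be empty, since any monic polynomial $p$ is an orthogonal polynomial for the weight $1/p$ on a large circle. The equivalence for every $P$ is automatic if the conditions determine $p_n$ and are also satisfied by $p_m$ for $m>n$. This is the case in \cite{LY} and \cite{BKP}.

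\begin{theorem}\label{thm3}
{\rm(a)} Let $n\ge d$. Then $r_n=d$, with one exception. If $\tau=0$, $l\ge2$, one $a_j$ is the origin and all the other charges equal $1$, then $r_n=d-1$.

{\rm(b)} Replace $W$ by a product over infinitely many distinct points $a_j\neq0$,
$$W(z)=\ee^{\tau z^2/2+bz}\prod_{j\ge1}\Big[\Big(1-\frac z{a_j}\Big)\ee^{z/a_j}\Big]^{c_j},$$
where $b\in\CC$, $c_j>0$ and $\sum(1+c_j)|a_j|^{-\sigma}<\infty$ for some $1\le\sigma<2$. Then $r_n\to\infty$.
\end{theorem}

The next theorem shows exactly how far the integrality assumption of \cite{BKP} can be relaxed.

\begin{theorem}\label{thm4}
Let $W$ be as in \eqref{eqw} and $n\ge2$. The orthogonality of degree $n$ is of Type I in the following two cases and in no others. In both, $Q_j\in\PP_{c_j}$ and $0\le k<N$.

{\rm(a)} $\tau>0$ and all $c_j$ are integers. Then $N=n+c_1+\dots+c_l$, and the conditions are
$$\int_\RR\Big(P(x)W(x)+\sum_{j=1}^lQ_j(x)\ee^{\bar a_jx}\Big)x^k\ee^{-x^2/2\tau}\,\dd x=0 .$$

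{\rm(b)} $\tau=0$ and all $c_j$ except possibly one, say $c_1$, are integers. Then $N=n+c_2+\dots+c_l$, and with $\omega(z)=z^{-c_1-N}\ee^{-\bar a_1z}$ the conditions are
$$\oint PW\,z^k\omega\,\dd z+\sum_{j=2}^l\int_{\mathcal H_j}Q_j\,\ee^{\bar a_jz}z^k\omega\,\dd z=0 .$$
The first contour encircles $[0,a_1]$, and $\mathcal H_j$ is a Hankel loop around the ray $(\bar a_j-\bar a_1)z\le0$.
\end{theorem}

The identity behind Theorem \ref{thm1} also controls the zeros.

\begin{theorem}\label{thm5}
Fix $l$ and $d$. Let $\tau$, the $a_j$, the $c_j$ and a scale $\lambda_n>0$ depend on $n$ in any way. Let $\nu$ be a vague limit, along a subsequence, of the normalized zero counting measures of $p_n(\lambda_nz)$. Then there is a nonzero polynomial $F(z,\xi)$, of degree at most $d+1$ in $\xi$, such that
\begin{equation}\label{eqalg}
F\Big(z,\int\frac{\dd\nu(\zeta)}{z-\zeta}\Big)=0\quad\text{for almost every }z\in\CC .
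\end{equation}
Off a finite set, $\supp\nu$ has locally finite length and is covered by countably many real analytic arcs. In particular it has zero area.
\end{theorem}

\noindent{\bf Remark.} The choice $a_j=\sqrt n\,b_j$, $c_j=n\kappa_j$, $\lambda_n=\sqrt n$, with fixed $\tau$, $b_j$ and $\kappa_j>0$, gives the weight $\ee^{-nQ}$ with
$$Q(z)=|z|^2-\tau\re z^2-2\sum_j\kappa_j\log|z-b_j|.$$
Here the zeros stay bounded (Section \ref{secbound}), so $\nu$ is a probability measure with compact support. Bj\"ork, Borcea and B{\o}gvad \cite[Theorem 2]{BBB} proved that if a positive measure satisfies \eqref{eqalg} and its support is compact and of zero area, then the support is a finite union of semi-analytic curves and points (we use the wording of \cite{BS}). Theorem \ref{thm5} supplies these hypotheses. So the conjecture of \cite{BKP} holds for these potentials, with any number of charges, in the sense of limiting zero distributions.

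We do not identify the curves or prove convergence of the full sequence, and $o(n)$ zeros may lie elsewhere. General real analytic potentials are not covered. We also do not know whether the growth condition in Theorem \ref{thm3}(b) can be dropped.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{From the Plane to the Contour}

As in \cite{BBLM,LY} we apply Green's theorem to a $\bar\partial$-primitive. Our primitive decays at infinity, so no contour has to be deformed, and the positions of the $a_j$ play no role.

\begin{proposition}\label{prop1}
For $f,g\in\PP$, and for $z\notin\Sigma$ not a node,
\begin{align}
\ip fg&=\frac1{2\ii}\int_\Sigma f\chi_g\,\dd z,\label{eqfund}\\
\frac1{2\pi\ii}\int_\Sigma\frac{f(\zeta)\chi_g(\zeta)}{\zeta-z}\,\dd\zeta
&=f(z)\Phi_g(z)+\frac1\pi\int_\CC\frac{(f\overline gw)(\zeta)}{\zeta-z}\,\dd A(\zeta).\label{eqcauchy}
\end{align}
\end{proposition}

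\begin{proof}
For such $z$ the path $\gamma_z$ avoids the points $\bar a_j$, except that it may start at $0$. By Cauchy's theorem, for all nearby $z$ we may use one fixed path followed by a short segment. Hence $\bar\partial\Phi_g=\overline g\,w$.

Since all $c_j>-1$, the function $|W^*|$ is uniformly integrable along line segments in a bounded set. If $\tau=0$, then $zs=|z||s|$ on $\gamma_z$. If $\tau>0$ and $z=x+\ii y$, then $s=x-\ii t$ with $yt\ge y^2$ on $\gamma_z$, so
$$\re\big(\tfrac\tau2z^2+\tfrac\tau2s^2-zs\big)\le-(1-\tau)x^2-y^2-\tfrac\tau2t^2 .$$
It follows that $\Phi_g$ has continuous boundary values on $\Sigma$ away from the nodes, that $\Phi_g=O(|W|)$ on bounded sets, and that $\Phi_g=O(\ee^{-\delta|z|^2})$ at infinity for some $\delta>0$.

Apply Green's theorem to $f\Phi_g$ in a large disk cut along $\Sigma$, with disks of radius $\varepsilon$ about the nodes removed. The large circle contributes nothing in the limit, and the small ones contribute $O(\varepsilon+\sum_j\varepsilon^{1+c_j})$. This gives \eqref{eqfund}. The same argument for $f(\zeta)\Phi_g(\zeta)/(\zeta-z)$ gives \eqref{eqcauchy}.
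\end{proof}

\subsection{Two Lemmas}

Put $B(z)=\prod_{j=1}^l(z-a_j)$ and $Dg=g'+Rg=(gW)'/W$. The first lemma is the integration by parts used in \cite{Be,LY}.

\begin{lemma}\label{lem1}
If $f,g\in\PP$ and $B$ divides $g$, then $Dg\in\PP$ and $\ip{zf}g=\ip f{Dg}$.
\end{lemma}

\begin{proof}
Off the points $a_j$ we have $\bar\partial(f\overline gw)=f(\overline{Dg}-z\overline g)w$. Near $a_j$ we have $f\overline gw=O(|z-a_j|^{2c_j+1})=o(|z-a_j|^{-1})$. So Green's theorem leaves no boundary terms.
\end{proof}

\begin{lemma}\label{lem2}
The functions $D^kg_j$ with $0\le k<n_j$ and $1\le j\le d$ form a basis of $\PP_n$. Those with $k\le n_j-2$ are divisible by $B$.
\end{lemma}

\begin{proof}
For $i\le l$ let $\ord_ig$ be the order of vanishing of $g$ at $a_i$. If $\tau>0$, also put $\ord_{l+1}g=n-1-\deg g$. Then $\ord_ig_j=n_i-\delta_{ij}$ for all $i,j\le d$. The operator $D$ lowers each positive order by exactly one: it multiplies the leading coefficient by $c_i+\ord_ig\ne0$ at $a_i$, and by $\tau$ at infinity. Since $n_j-1\le n_i$, we get
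$$\ord_iD^kg_j=n_i-\delta_{ij}-k\ge0\qquad(0\le k<n_j),$$
and these orders are positive if $k\le n_j-2$. If $\tau=0$, then $\deg g_j=n-1$ and $D$ does not raise degrees. So in both cases all $n$ functions lie in $\PP_n$.

Suppose that a nontrivial combination of them vanishes, and choose a term $D^kg_j$ in it with $k$ maximal. This term has $\ord_j=n_j-1-k$, while every other term has $\ord_j\ge n_j-k$. This is impossible.
\end{proof}

\subsection{End of the Proofs}

By \eqref{eqfund} and the two lemmas, for $k<n_j$,
$$\frac1{2\ii}\int_\Sigma Pz^k\chi_j\,\dd z=\ip{z^kP}{g_j}=\ip P{D^kg_j}.$$
Since the $D^kg_j$ form a basis of $\PP_n$, Theorem \ref{thm1} follows.

For Theorem \ref{thm2}, let $C_jq$ denote the left side of \eqref{eqcauchy} with $f=q$ and $g=g_j$. The right side shows that $C_jq$ has continuous boundary values with jump $q\chi_j$, that it satisfies condition 2, and that
$$C_jq(z)=-\frac1\pi\sum_{k<m}\ip{z^kq}{g_j}\,z^{-k-1}+O(z^{-m-1})\qquad\text{for every }m .$$
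Number the rows and columns from $0$ to $d$. By Liouville's theorem, the $i$th row of any solution is $(q_i,C_1q_i,\dots,C_dq_i)$ with $q_i\in\PP$. Such a matrix satisfies conditions 1 and 2. Condition 3 says that $q_0$ is monic of degree $n$, that $q_i\in\PP_n$ for $i\ge1$, and that
$$\ip{q_i}{D^kg_j}=-\pi\,\delta_{ij}\,\delta_{k,n_j-1}\qquad(0\le k<n_j,\ 1\le j\le d).$$
By Lemma \ref{lem2} these equations have exactly one solution, and $q_0=p_n$. \qed

\section{Proof of Theorem \ref{thm3}}

\subsection{Relations Among the Weights}

\begin{lemma}\label{lem3}
Assume that $\tau>0$, or that $c_j\notin\mathbb Z$ for some $a_j\ne0$. Let $A_i,h_i$ be finitely many polynomials with $\sum_i\ip{A_if}{h_i}=0$ for all $f\in\PP$. Then $\sum_iA_i^*(\partial)(h_iW)=0$.
\end{lemma}

\begin{proof}
Put $\chi=\sum A_i\chi_{h_i}$ and $G=\sum A_i(\partial_s)(h_i^*W^*)$. We must show that $G=0$. By \eqref{eqfund}, all moments of $\chi$ on $\Sigma$ vanish.

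Let $\tau>0$. By Gaussian decay, $\int_\Sigma\ee^{t\zeta}\chi\,\dd\zeta=0$ for all $t\in\CC$. For large $\im z$ we have $(\zeta-z)^{-1}=\ii\int_0^\infty\ee^{\ii t(z-\zeta)}\dd t$, so the Cauchy integral of $\chi$ vanishes above $\Sigma$. Likewise it vanishes below, and therefore $\chi=0$. Fix $x_0>\max\re a_j$. By \eqref{eqchi}, a shift of the line and integration by parts,
$$\int_{x_0+\ii\RR}G(s)\ee^{-xs}\,\dd s=0\qquad(x>x_0).$$
The left side is entire in $x$, so $G=0$ by Fourier uniqueness.

Let $\tau=0$. The Cauchy integral of $\chi$ vanishes in the unbounded component of $\CC\setminus\Sigma$, so $\chi=0$ on the segments. Among the nonzero points with non-integer charge choose one, $a$, of largest modulus, and call its charge $c$. Let $z\in\Sigma$ lie on the same ray, slightly closer to the origin. The two boundary values of the integrand of $\Phi_g(z)$ agree between $\bar z$ and $\bar a$, and beyond $\bar a$ their ratio is $\ee^{\pm2\pi\ii c}\ne1$. Hence
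$$\sum_iA_i(z)\int_{\bar a}^{\bar a\times\infty}h_i^*W^*\ee^{-zs}\,\dd s=0$$
for such $z$, and by analyticity whenever $\re(z\bar a)>0$. The left side is the Laplace transform of a tempered distribution on the ray which equals $G$ beyond $\bar a$. So $G=0$.
\end{proof}

Let $G_n$ be the space of $g\in\PP_n$ for which there is a polynomial $Tg\in\PP_n$ with
\begin{equation}\label{eqT}
\ip{zf}g=\ip f{Tg}\qquad\text{for all }f\in\PP .
\end{equation}
We claim that, for any weight $w$,
\begin{equation}\label{eqG}
\dim G_n\ge n-r_n .
\end{equation}
Indeed, two finite families of functionals with the same joint kernel have the same span. So in Definition \ref{def2} the functionals $v_j(z^k\,\cdot)$, $k<m_j$, span $\mathcal E=\{\ip\cdot g:g\in\PP_n\}$. Multiplication by $z$ maps $\mathcal E$ into the sum of $\mathcal E$ and the span of the $r_n$ functionals $v_j(z^{m_j}\,\cdot)$. This proves \eqref{eqG}.

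\subsection{Finitely Many Charges}

Theorem \ref{thm1} gives $r_n\le d$. If $Dg\in\PP_n$, then $B$ divides $g$, and $\deg g\le n-2$ when $\tau>0$. Such $g\in\PP_n$ form a space of dimension $n-d$. So, by \eqref{eqG}, $r_n=d$ whenever $Tg=Dg$ on $G_n$. Under the hypothesis of Lemma \ref{lem3} this is the case, since \eqref{eqT} gives $(gW)'=(Tg)W$.

In the remaining case $W=z^cW_1$, where $c>-1$ may be zero and $W_1$ is a polynomial with $W_1(0)\ne0$. Let $\ip\cdot\cdot_0$ be the inner product with weight $|z|^{2c}\ee^{-|z|^2}$. The monomials are orthogonal for it, and the adjoint of multiplication by $z$ is
$$T_0h=h'+c\,\frac{h-h(0)}z .$$
So \eqref{eqT} says that the polynomial $h=T_0(gW_1)-(Tg)W_1$ is orthogonal to $W_1\PP$ for $\ip\cdot\cdot_0$. If $h\ne0$, then $\ip{z^{\deg h}W_1}h_0\ne0$. Hence \eqref{eqT} is equivalent to $h=0$, that is, to
$$Dg-Tg=\frac{c\,g(0)W_1(0)}{zW_1(z)} .$$
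The left side has only simple poles. So $Tg=Dg$ on $G_n$ unless $c\ne0$ and all zeros of $W_1$ are simple. If moreover $W_1=1$, then $d=1$ and $r_n=1$ trivially.

This leaves the exceptional case. There $Tg=Dg$ whenever $g\in G_n$ and $g(0)=0$. So $\dim G_n\le n-d+1$ and $r_n\ge d-1$. On the other hand, $G_n$ is cut out by the $d-1$ conditions that $W_1$ divide $T_0(gW_1)$, so its codimension in $\PP_n$ is exactly $d-1$. The map $T:G_n\to\PP_n$ has no eigenvector, because $T_0$ lowers the degree of the nonconstant polynomial $gW_1$ by exactly one. By Kronecker's normal form for pencils \cite[Chapter XII]{Ga}, $\PP_n$ has a basis consisting of $d-1$ chains $h_j,Th_j,\dots,T^{m_j-1}h_j$. The functionals $v_j=\ip\cdot{h_j}$ then show that $r_n\le d-1$. This proves (a).

\subsection{Infinitely Many Charges}

Let $\mathcal O$ be the space of entire functions bounded by $C\ee^{C|z|^\sigma}$ for some $C$. The inequality $\log|(1-u)\ee^u|\le C|u|^\sigma$ gives $w\le C\ee^{-\delta|z|^2}$. So the Taylor polynomials of a function in $\mathcal O$ converge to it in $L^2((1+|z|^2)w)$. In particular, \eqref{eqT} extends to $f\in\mathcal O$. The same inequality shows that
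$$H=\prod_j(1-z/a_j)\ee^{z/a_j}\quad\text{and}\quad
RH=(\tau z+b)H-\sum_j\frac{c_jz}{a_j^2}\,\ee^{z/a_j}\prod_{i\ne j}(1-z/a_i)\ee^{z/a_i}$$
lie in $\mathcal O$. Hence $D$ maps $H\PP$ into $\mathcal O$.

Let $g\in\PP$. Since $c_j>0$, we have $\partial\bar\partial|gW|^2=|Dg|^2|W|^2$ as distributions. Testing against cutoffs of $\ee^{-|z|^2}$ gives
$$\|Dg\|^2=\|zg\|^2-\|g\|^2<\infty .$$
The proof of Lemma \ref{lem1} now gives $\ip{zf}g=\ip f{Dg}$ for $f\in\PP$ and $g\in\PP\cup H\PP$. In particular $Dg-Tg\perp\PP$ for $g\in G_n$.

By \eqref{eqG}, the space $G'=\{g\in\PP_{n-1}:g,zg\in G_n\}$ has dimension at least $n-1-2r_n$. Define $\Theta:G'\to\PP_{n+1}$ by $\Theta g=T(zg)-zTg-g$. Then
$$\ip g{\Theta g}=\|zg\|^2-\|Tg\|^2-\|g\|^2=\|Dg-Tg\|^2 .$$
If $g\ne0$, then $Dg$ has poles, so this is positive. Thus $\Theta$ is injective. For $h\in H\PP$ we have $D(zh)=zDh+h$, and therefore
$$\ip h{T(zg)}=\ip{zh}{zg}=\ip{zDh+h}g=\ip{Dh}{Tg}+\ip hg=\ip h{zTg+g}.$$
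So $\Theta G'\perp H\PP$, and the orthogonal projection of $H\PP$ to $\PP_{n+1}$ has dimension at most $2r_n+2$. But $H\PP$ is infinite dimensional and lies in the closure of $\PP$, so the dimension of this projection tends to infinity. This proves (b). \qed

\section{Proof of Theorem \ref{thm4}}

\subsection{Necessity}

Suppose that the orthogonality is of Type I. Taking $Q_j=0$, we see that the conditions $v_0(z^kP)=0$, $k<N$, imply $P\perp\PP_n$. As $n\ge2$, there are polynomials $A_1,A_2$, necessarily nonzero, with $\ip f1=v_0(A_1f)$ and $\ip fz=v_0(A_2f)$. Hence $\ip{A_2f}1=\ip{A_1f}z$ for all $f\in\PP$.

If neither (a) nor (b) holds, then Lemma \ref{lem3} applies and gives
$$A_2^*(\partial)W=A_1^*(\partial)(zW).$$
This is a nontrivial linear differential equation whose coefficients have degree at most one. Each finite branch point of $W$ is a zero of the leading coefficient, so there is at most one. This is a contradiction when $\tau=0$. When $\tau>0$, we have $W^{(k)}/W\sim(\tau z)^k$ at infinity, which forces $\deg A_2=\deg A_1+1$. The leading coefficient is then constant, and $W$ has no finite branch point. This is again a contradiction.

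\subsection{Sufficiency}

Write $W=W_0W_1$, with $W_0=\ee^{\tau z^2/2}$ in case (a) and $W_0=(z-a_1)^{c_1}$ in case (b). Then $W_1$ is a polynomial of degree $N-n$. Define
$$\Lambda(h)=\int_\CC P(z)W_1(z)\,h(\bar z)\,|W_0(z)|^2\ee^{-|z|^2}\dd A,\qquad h\in\PP_N .$$
We have $P\perp\PP_n$ if and only if $\Lambda$ vanishes on $W_1^*\PP_n$. Equivalently,
\begin{equation}\label{eqLam}
\Lambda\in\operatorname{span}\{h\mapsto h^{(i)}(\bar a_j):\ W_1(a_j)=0,\ 0\le i<c_j\}.
\end{equation}
In each case we rewrite \eqref{eqLam} using a linear bijection $h\mapsto q$ of $\PP_N$.

In case (a), define $q$ by
$$q(x)\ee^{-x^2/2\tau}=\frac1{2\pi\ii}\int_{\ii\RR}h(s)\ee^{\tau s^2/2-xs}\dd s
=\frac{h(-\partial_x)\,\ee^{-x^2/2\tau}}{\sqrt{2\pi\tau}} .$$
Proposition \ref{prop1} for $W_0$, and Fourier inversion, give
$$\Lambda(h)=\pi\int_\RR PWq\,\ee^{-x^2/2\tau}\dd x,\qquad
h(s)\ee^{\tau s^2/2}=\int_\RR q\,\ee^{sx-x^2/2\tau}\dd x .$$
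Differentiating the second formula at $s=\bar a_j$, we see that the span in \eqref{eqLam} consists of the functionals $\sum_j\int_\RR Q_jq\,\ee^{\bar a_jx-x^2/2\tau}\dd x$ with $Q_j\in\PP_{c_j}$. Taking $q=x^k$ gives the stated conditions.

In case (b), write $a=a_1$ and $c=c_1$. For $f\in\PP$ we have the following form of the identity of \cite{BBLM}:
$$\int_\CC f\,\overline{(z-a)^k}\,|z-a|^{2c}\ee^{-|z|^2}\dd A
=\frac{\Gamma(c+k+1)}{2\ii}\oint f\,\Big(1-\frac az\Big)^cz^{-k-1}\ee^{-\bar az}\dd z .$$
To check it, expand $f\ee^{-\bar az}$ in powers of $z-a$. For $f=\ee^{\bar az}(z-a)^m$, both sides equal $\pi\Gamma(c+m+1)(-a)^{m-k}/(m-k)!$ if $m\ge k$, and both vanish otherwise. For $h=\sum_k\beta_k(s-\bar a)^k$, put $q=\sum_k\beta_k\Gamma(c+k+1)z^{N-1-k}$. The identity above, and Hankel's formula for $1/\Gamma$, give
$$\Lambda(h)=\frac1{2\ii}\oint PWq\,\omega\,\dd z,\qquad
(s-\bar a)^ch(s)=\frac1{2\pi\ii}\int_{\mathcal H_j}q\,\omega\,\ee^{sz}\dd z\quad(s\text{ near }\bar a_j).$$
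We conclude as in case (a). \qed

\section{Proof of Theorem \ref{thm5}}

\subsection{A Differential Equation of Bounded Complexity}

For the two-matrix model, differential systems for the biorthogonal polynomials were derived in \cite{Be} under genericity assumptions. The following dimension count needs no such assumption.

\begin{proposition}\label{prop2}
For every $n$ there are polynomials $A_0,\dots,A_{d+1}$, not all zero and of degrees bounded in terms of $l$ alone, such that $\sum_kA_k\,p_n^{(k)}=0$.
\end{proposition}

\begin{proof}
Put $K=d+1$ and $J=(l^2+2l+2)K$, and consider
$$f_{jk}=z^jD^k(B^Kp_n),\qquad 0\le j\le J,\quad 0\le k\le K .$$
These are polynomials of degree at most $n+J+(l+1)K$. Let $g=B^{J+lK}q$ with $q\in\PP$. Repeated use of Lemma \ref{lem1} and its complex conjugate gives
$$\ip{f_{jk}}g=\ip{D^k(B^Kp_n)}{D^jg}=\ip{B^Kp_n}{z^kD^jg}=\ip{p_n}{B^*(D)^Kz^kD^jg}.$$
Since $D$ raises degrees by at most $d-l$, the last polynomial has degree at most $\deg q+dJ+(l^2+l+1)K$. So the inner product vanishes when $\deg q<m:=n-dJ-(l^2+l+1)K$. Hence all the $f_{jk}$ lie in a space of dimension at most
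$$n+J+(l+1)K+1-m=(d+2)J+1 .$$
This also holds, trivially, if $m\le0$.

There are $(d+2)(J+1)$ of the $f_{jk}$, so they satisfy a nontrivial relation $\sum\beta_{jk}f_{jk}=0$. The operator $\sum\beta_{jk}z^jD^kB^K$ is nonzero, as its term of highest order shows. Its order is at most $K$, and its coefficients are polynomials of degree at most $J+(l+1)K$.
\end{proof}

\subsection{The Algebraic Equation}

The passage from a differential equation to an algebraic Cauchy transform goes back to Bergkvist and Rullg{\aa}rd \cite{BR}. The polynomial $P_n(z)=p_n(\lambda_nz)$ satisfies an equation
\begin{equation}\label{eqode}
\sum_{k=0}^{d+1}A_{n,k}(z)\,\frac{P_n^{(k)}(z)}{n^kP_n(z)}=0
\end{equation}
in which the $A_{n,k}$ have bounded degrees. Normalize it so that the largest of all their coefficients has modulus one. Along a subsequence $A_{n,k}\to A_k$, and $F=\sum A_k(z)\xi^k$ is nonzero.

Let $S_i(z)=n^{-i}\sum_\zeta(z-\zeta)^{-i}$, summed over the zeros of $P_n$, and let $\mathcal C$ be the Cauchy transform of $\nu$. Fix a disk $\Omega$. The map $\zeta\mapsto(\,\cdot-\zeta)^{-1}\in L^1(\Omega)$ is continuous and vanishes at infinity, so $S_1\to\mathcal C$ in $L^1(\Omega)$. For $i\ge2$,
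$$\int_\Omega|S_i|^{3/(2i)}\dd A\le n^{-3/2}\sum_\zeta\int_\Omega|z-\zeta|^{-3/2}\dd A=O(n^{-1/2}).$$
So, along a further subsequence, $S_1\to\mathcal C$ and $S_2,\dots,S_{d+1}\to0$ almost everywhere. By Newton's identities, $P_n^{(k)}/(n^kP_n)$ is a fixed polynomial in $S_1,\dots,S_k$, which reduces to $S_1^k$ when $S_2=\dots=S_k=0$. Thus \eqref{eqode} yields \eqref{eqalg}.

\subsection{The Support}

We show that the remaining assertions hold for every finite positive measure that satisfies \eqref{eqalg}. Unlike \cite{BBB}, we cannot assume that the support has zero area. We use two standard facts about functions of bounded variation \cite[Theorems 3.61 and 3.94]{AFP}.
\begin{itemize}
\item (Federer) If $E$ has finite perimeter in an open set, then the points of that open set where $E$ has neither density $0$ nor density $1$ form a set of finite length.
\item (Alberti) The singular part of the derivative of a vector field of bounded variation has a density of rank one with respect to its total variation.
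\end{itemize}

Remove the repeated factors of $F$. Let $Z$ be the finite set of zeros of its leading coefficient and its discriminant in $\xi$. Let $\Omega$ be a disk whose closure avoids $Z$. Near $\overline\Omega$ the roots $h_1,\dots,h_m$ of $F$ are holomorphic and pairwise distinct at every point. The sets $E_i=\{z\in\Omega:\mathcal C(z)=h_i(z)\}$ partition $\Omega$ up to a null set.

\medskip\noindent{\bf Step 1:} {\it The sets $E_i$ have finite perimeter in $\Omega$.} Put
$$L_i(z,\xi)=\prod_{j\ne i}\frac{\xi-h_j(z)}{h_i(z)-h_j(z)},$$
so that $L_i(z,\mathcal C(z))={\bf 1}_{E_i}(z)$ almost everywhere. Let $\mathcal C_\varepsilon$ and $\nu_\varepsilon$ be mollifications. The $\mathcal C_\varepsilon$ are uniformly bounded on $\Omega$, and $\bar\partial\mathcal C_\varepsilon=\pi\nu_\varepsilon$. Hence
$$\bar\partial\big[L_i(z,\mathcal C_\varepsilon)\big]=\pi\,(\partial_\xi L_i)(z,\mathcal C_\varepsilon)\,\nu_\varepsilon$$
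is bounded in $L^1(\Omega)$. (A similar use of a holomorphic function of $\mathcal C_\varepsilon$ appears in \cite{BR}.) So $\bar\partial{\bf 1}_{E_i}$ is a finite measure. As ${\bf 1}_{E_i}$ is real, its whole gradient is a finite measure.

\medskip\noindent{\bf Step 2:} {\it The potential is convex up to a quadratic.} Let
$$u(z)=\int\log\frac{|z-\zeta|}{1+|\zeta|}\,\dd\nu(\zeta),$$
and choose real harmonic functions $H_i$ with $2\partial H_i=h_i$. Since $2\partial u=\mathcal C$, we have $\nabla u=\sum{\bf 1}_{E_i}\nabla H_i$ on $\Omega$. This field has bounded variation, and
$$\nabla^2u=\sum_i{\bf 1}_{E_i}\nabla^2H_i\,\dd A+\sum_i\nabla H_i\otimes\nabla{\bf 1}_{E_i}.$$
The first sum has a bounded density with zero trace. The second is singular and symmetric, and its trace is $\Delta u=2\pi\nu\ge0$. By Alberti's theorem its density has rank one, so it is positive semidefinite. Therefore $v=u+M|z|^2$ is convex on $\Omega$ for some $M$.

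\medskip\noindent{\bf Step 3:} {\it The local structure.} Let $z_0\in\Omega\cap\supp\nu$, and let $X$ be the subdifferential of $v$ at $z_0$. As $z\to z_0$ through points of differentiability, every limit point $p$ of $\nabla v(z)$ lies in $X$. The vectors $\nabla H_i(z_0)$ are distinct. So if $X$ were a single point, one $E_i$ would fill a neighborhood of $z_0$ up to a null set, and $u$ would be harmonic there. Hence $X$ has a diameter with endpoints $p_1\ne p_2$.

Put $e=(p_1-p_2)/|p_1-p_2|$. Then $p_1$ is the only maximizer of $p\cdot e$ on $X$. By convexity, $(\nabla v(z)-p_1)\cdot(z-z_0)\ge0$. It follows that $\nabla v(z)\to p_1$ when $z\to z_0$ and $(z-z_0)/|z-z_0|\to e$. Consequently a small open sector at $z_0$ around the direction $e$ lies in a single $E_i$, up to a null set. In the same way a sector around $-e$ lies in some $E_j$, and $j\ne i$ because $p_1\ne p_2$.

Thus $E_i$ has neither density $0$ nor density $1$ at $z_0$. By Step 1 and Federer's theorem, $\Omega\cap\supp\nu$ has finite length.

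On the two sectors we have $u=H_i+\alpha$ and $u=H_j+\beta$ with constants $\alpha,\beta$. By continuity, $z_0$ lies on the curve $H_i-H_j=\beta-\alpha$, which is regular and analytic since $h_i\ne h_j$. For each $i$, the function $u-H_i$ can take only countably many values on open sets where it is constant, since different values require disjoint open sets. So countably many such curves cover $\Omega\cap\supp\nu$. Countably many disks $\Omega$ cover $\CC\setminus Z$, and Theorem \ref{thm5} follows. \qed

\subsection{Boundedness of the Zeros}\label{secbound}

We finish with the standard estimate used in the Remark. Here the inner product is that of $L^2(\ee^{-nQ})$. If the orthogonal polynomial of degree $n$ is $(z-\zeta)q$, then $\zeta\|q\|^2=\ip{zq}q$. Apply the sub-mean value inequality on a closed disk free of the $b_j$, and then Bernstein's bound for the growth of a polynomial. This gives $|q(z)|\le\ee^{Cn}(1+|z|)^n\|q\|$ on $\CC$. Since $Q$ grows quadratically, there is an $M$ independent of $n$ with
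$$\int_{|z|>M}|z|\,|q|^2\ee^{-nQ}\dd A\le\|q\|^2 .$$
Hence $|\zeta|\le M+1$.

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BBLM} F. Balogh, M. Bertola, S.-Y. Lee and K. D. T.-R. McLaughlin, Strong asymptotics of the orthogonal polynomials with respect to a measure supported on the plane, {\it Comm. Pure Appl. Math.} 68 (2015), 112--172.

\bibitem{BKP} S. Berezin, A. B. J. Kuijlaars and I. Parra, Planar orthogonal polynomials as Type I multiple orthogonal polynomials, {\it SIGMA} 19 (2023), 020.

\bibitem{BR} T. Bergkvist and H. Rullg{\aa}rd, On polynomial eigenfunctions for a class of differential operators, {\it Math. Res. Lett.} 9 (2002), 153--171.

\bibitem{Be} M. Bertola, Biorthogonal polynomials for 2-matrix models with semiclassical potentials, arXiv:nlin/0605008.

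\bibitem{BBB} J.-E. Bj\"ork, J. Borcea and R. B{\o}gvad, Subharmonic configurations and algebraic Cauchy transforms of probability measures, in {\it Notions of Positivity and the Geometry of Polynomials}, Birkh\"auser, 2011; arXiv:0912.4650.

\bibitem{BS} R. B{\o}gvad and B. Shapiro, On mother body measures with algebraic Cauchy transform, arXiv:1406.1972.

\bibitem{BYY} S.-S. Byun, M. Yang and E. Yoo, Free energy expansion of determinantal Coulomb gases in the quadratic fields with a point charge, arXiv:2605.29594.

\bibitem{Ga} F. R. Gantmacher, {\it The Theory of Matrices}, Vol. 2, Chelsea, 1959.

\bibitem{HW} H. Hedenmalm and A. Wennman, Planar orthogonal polynomials and boundary universality in the random normal matrix model, {\it Acta Math.} 227 (2021), 309--406.

\bibitem{KKL} M. Kieburg, A. B. J. Kuijlaars and S. Lahiry, Orthogonal polynomials in the normal matrix model with two insertions, {\it Nonlinearity} 38 (2025), 065013.

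\bibitem{LY} S.-Y. Lee and M. Yang, Planar orthogonal polynomials as Type II multiple orthogonal polynomials, arXiv:1801.01084.

\bibitem{LY2} S.-Y. Lee and M. Yang, Strong asymptotics of planar orthogonal polynomials: Gaussian weight perturbed by finite number of point charges, arXiv:2003.04401.

\bibitem{VGK} W. Van Assche, J. S. Geronimo and A. B. J. Kuijlaars, Riemann--Hilbert problems for multiple orthogonal polynomials, in {\it Special Functions 2000: Current Perspective and Future Directions}, Kluwer, 2001, 23--59.

\end{thebibliography}

\end{document}
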